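# Over the Complex Numbers, Block Coordinate Descent Needs No Strict Saddle Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider fitting an arbitrary holomorphic model $\Phi$ to data $Y$ by least squares. The cost can have saddle points with a positive semidefinite Hessian that persist as $Y$ varies. We prove that, for almost every $Y$, randomized block coordinate gradient descent with a constant step size and random initialization almost surely avoids all saddle points, strict or not. If the iterates remain in a compact convex set on which the step size is admissible, they converge linearly to a local minimizer at which the Jacobian of $\Phi$ has maximal rank. The result includes gradient descent, and it extends to proximal block coordinate descent for models that are affine in each block. If the Jacobian is onto at even one point, the limit solves $\Phi(x)=Y$ exactly. Over the reals the theorem is false.

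## 1 Introduction

Saddle points are a basic obstacle for local methods in nonconvex optimization. It is well understood why a randomly initialized descent method does not stop at a saddle point that has a direction of negative curvature. Parametrized models also have saddle points with no such direction, and perturbing the data does not remove them. For every $Y\neq0$, the origin is such a point for $\frac12|x_1x_2x_3-Y|^2$ and for $\frac12|x^3-Y|^2$.

These points can attract open sets. Over the reals, gradient descent with a small step on $\frac12(x^3-1)^2$ converges to $0$ from every $x\in[-1,0)$. We show that this cannot happen for any holomorphic model when the parameters are complex and the data are generic.

### 1.1 Related work

Lee et al. (2016) and Panageas and Piliouras (2017) proved that gradient descent avoids strict saddles from almost every initial point. Song, Shen and Shi (2017) proved the same for cyclic block coordinate gradient descent, block mirror descent and proximal block coordinate descent; see also Lee et al. (2019). Random block selection was treated by Chen, Li and Lu (2023), and by Chen, Li and Li (2025) for a constant step size and nondegenerate saddles. Muşat and Boumal (2026) and Qiu et al. (2026) give general non-autonomous and stochastic versions.

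All of these results need a negative Hessian eigenvalue. They give convergence to minimizers only under the strict saddle property, which must be checked model by model and fails for deep factorizations (Kawaguchi, 2016).

The closest work on non-strict saddles is by Achour, Hryniewicz and Westdickenberg (2025). They show that gradient flow avoids saddles whose leading Taylor term satisfies an index condition and an isolation condition. Their examples exploit the trace-free Hessians of multilinear forms.

Complex parameters are known to help in particular models. Liu (2021) excludes spurious local minima for shallow quadratic networks with complex weights. Luo et al. (2025) study a regularized four-layer factorization of a target with equal singular values. They prove global convergence with high probability over $\mathbb C$, and with probability near $1/2$ over $\mathbb R$.

We use several classical ideas:

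- Comparing a Hessian along $v$ and $\mathrm iv$ goes back to Andreotti and Frankel (1959).
- The gradient flow of the real part of a holomorphic function is Hamiltonian, and so preserves volume (see Witten, 2011). This motivates our volume estimate.
- Lemma 3.1 is a quantitative Sard argument in the spirit of Kurdyka, Orro and Simon (2000) and Yomdin and Comte (2004).
- Lemma 5.1 adapts the Łojasiewicz argument of Absil, Mahony and Andrews (2005), and Lemma 5.2 adapts the energy argument of Ostrowski (1954).

### 1.2 Our contribution

Let $\Phi$ be any holomorphic model. We consider two methods with randomly chosen blocks:

1. block coordinate gradient descent (BCGD) with a constant step size below $1/L$, which includes gradient descent;
2. proximal block coordinate descent (PBCD) with any constant step size, for least squares with $\Phi$ affine in each block.

For almost all data, runs that remain in a compact set, on which $L$ bounds the Hessian in the first case, almost surely converge linearly to a local minimizer. The Jacobian of $\Phi$ has maximal rank there. We assume nothing about the critical points.

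If the Jacobian is onto somewhere, the limit is a global minimizer with zero residual. No overparametrization beyond this rank condition is needed. This covers, for example, complex tensor decomposition at the generic rank.

The theorems have three limitations. They do not cover the cyclic block order. They exclude escape to infinity only for coercive costs. They do not bound the time before linear convergence begins.

### 1.3 Outline of the proof

The stable manifold theorem gives no information at a degenerate saddle. We follow volume along the flat directions instead. Let $h$ be the size of the small Hessian eigenvalues. We establish three facts.

1. For generic data, the Jacobian of $\Phi$ is small on every direction on which the Hessian is small, up to an error of the size of the gradient.
2. Multiplication by $\mathrm i$ then bounds the sum of the small eigenvalues above by $O(h^2)$, up to a similar error.
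3. With random blocks, the expected loss of flat volume in one step is proportional to that sum, to first order.

If a weighted sum of $h^2$ along a run converges, the flat volume stays bounded below. It therefore cannot be squeezed onto the singular critical set, whose dimension is too low.

If the sum diverges, the finite length of the run produces long stretches on which the Hessian is nearly constant and has an eigenvalue of order $-h$. The volume surviving such a stretch is too small to be offset by the earlier contraction.

### 1.4 Notations and organization

**Notations.** We identify $\mathbb C^n$ with $\mathbb R^N$, $N=2n$, using $\langle u,v\rangle=\operatorname{Re}u^*v$. Gradients and Hessians are the real ones. Ranks of Jacobians are complex ranks, and all other dimensions are real. We write $|A|$ for Lebesgue measure in the relevant affine space. Positive constants $c,C$ may change from line to line.

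**Organization.** Section 2 gives the setting. Sections 3 and 4 treat BCGD and PBCD. Section 5 contains the dynamical arguments common to both. Section 6 concludes, and Section 7 contains the deferred proofs.

## 2 Preliminaries

We minimize
$$f(x)=\ell(\Phi(x))-\langle Y,\Phi(x)\rangle,\qquad x\in\mathbb C^n,\tag{1}$$
where $Y\in\mathbb C^M$ is the data.

**Assumption 2.1.** The map $\Phi:\mathbb C^n\to\mathbb C^M$ is holomorphic, and $\ell:\mathbb C^M\to\mathbb R$ is real analytic.

For $\ell=\frac12\|\cdot\|^2$, the cost is $\frac12\|\Phi(x)-Y\|^2$ up to a constant. We call this the *least-squares case*. Write
$$J(x)=D\Phi(x),\qquad r=\max_x\operatorname{rank}J(x),\qquad g(x)=\|\nabla f(x)\|.$$

The complex coordinates are split into $p$ blocks, with orthogonal projections $P_1,\dots,P_p$. A *schedule* is a sequence $s_0,s_1,\dots$ of block indices. Its entries are drawn independently and uniformly. *Random initialization* means that $x_0$ has a density and is independent of the schedule.

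**Definition 2.1.** A critical point $x$ is a *strict saddle* if $\nabla^2f(x)$ has a negative eigenvalue. It is a *regular minimizer* if
$$\operatorname{rank}J(x)=r,\qquad \nabla^2f(x)\succeq0,\qquad \ker\nabla^2f(x)=\ker J(x).$$

Near a regular minimizer $x^*$, the constant rank theorem writes $f$ as a submersion followed by a function with a nondegenerate minimum. Hence $x^*$ is a local minimizer, and near it
$$f(x)-f(x^*)\le Cg(x)^2.\tag{2}$$

**Definition 2.2.** Let $\Omega\subset\mathbb C^n$ be compact and convex. A *block scheme on $\Omega$* is a family of maps
$$T_s(x)=x-R(x)^2P_s\nabla f(x),\qquad s=1,\dots,p.$$
Here $R(x)$ is Hermitian positive definite, depends smoothly on $x$, and commutes with every $P_s$. With $H(x)=R(x)\nabla^2f(x)R(x)$, we require:

- **(B1)** $DT_s(x)$ is invertible for $x\in\Omega$;
- **(B2)** $f(T_s(x))\le f(x)-c\|T_s(x)-x\|^2$ whenever $x,T_s(x)\in\Omega$;
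- **(B3)** $\|P_sH(x)P_s\|\le1$ for $x\in\Omega$.

## 3 The BCGD method

### 3.1 The BCGD method description

> **Method 3.1 (randomized BCGD).**
> **Input:** $\alpha>0$. **Initialization:** $x_0\in\mathbb C^n$.
> **General step:** draw $s_k$ and set $x_{k+1}=x_k-\alpha P_{s_k}\nabla f(x_k)$.

For $p=1$ this is gradient descent.

### 3.2 The iterative mappings of BCGD form a block scheme

**Proposition 3.1.** Let $\Omega$ be compact and convex, let $L=\max_\Omega\|\nabla^2f\|$, and let $\alpha L<1$. Then Method 3.1 is a block scheme on $\Omega$ with $R=\sqrt\alpha\,I$.

*Proof.* The bound $\|\alpha\nabla^2f\|<1$ gives (B1) and (B3). Taylor's formula gives (B2) with $c=1/(2\alpha)$. ∎

### 3.3 Eigenvalue analysis for generic data

**Lemma 3.1.** For almost every $Y$, the following hold for every compact set $\mathcal K\subset\mathbb C^n$.

(i) There is $C$ such that, for all $x\in\mathcal K$ and $v\in\mathbb C^n$,
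$$\|J(x)v\|\le C\big(\|\nabla^2f(x)v\|+g(x)\|v\|\big).\tag{3}$$

(ii) Let $\rho<r$ and $d=2(n-\rho)$. The set $Z_\rho$ of critical points in $\mathcal K$ with $\operatorname{rank}J=\rho$ meets at most $C\delta^{-(d-1)}$ cubes of a grid of mesh $\delta\le1$.

The proof is in Section 7.1. We call such $Y$ *generic*. This notion does not depend on the method, the step size or the blocks.

Given a block scheme, let $\lambda_1(x)\le\dots\le\lambda_N(x)$ be the eigenvalues of $H(x)$. For a fixed $d\in\{1,\dots,N\}$, put
$$h(x)=\max_{i\le d}|\lambda_i(x)|.$$

**Lemma 3.2.** Let $Y$ be generic. Then on $\Omega$:

(i) $\lambda_1+\dots+\lambda_d\le C(h^2+g^2)$;

(ii) $\lambda_1\le-h/(2d)$ wherever $g\le h\le c$;

(iii) $\ker\nabla^2f=\ker J$ at every critical point with $\nabla^2f\succeq0$.

*Proof.* Holomorphy gives $D^2\Phi[\mathrm iv,\mathrm iv]=-D^2\Phi[v,v]$. Since $R$ and $J$ are complex linear,
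$$\langle Hv,v\rangle+\langle H\mathrm iv,\mathrm iv\rangle=\nabla^2\ell[JRv,JRv]+\nabla^2\ell[\mathrm iJRv,\mathrm iJRv]\le C\|JRv\|^2.\tag{4}$$

(i) Let $u_1,\dots,u_d$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_d$. The vectors $\mathrm iu_j$ are also orthonormal, so Ky Fan's minimum principle gives $\sum_{j\le d}\lambda_j\le\sum_{j\le d}\langle H\mathrm iu_j,\mathrm iu_j\rangle$. By (4) and (3),
$$2\sum_{j\le d}\lambda_j\le C\sum_{j\le d}\|JRu_j\|^2\le C(h+g)^2.$$

(ii) The case $h=0$ is trivial. If $h>0$ and $\lambda_1>-h/(2d)$, then $\lambda_d=h$ and the sum in (i) exceeds $h/2$. This contradicts (i) when $g\le h\le c$.

(iii) Inequality (3) gives $\ker\nabla^2f\subset\ker J$. Conversely, if $JRv=0$, the two nonnegative terms on the left of (4) vanish. Hence $Hv=0$. ∎

### 3.4 Main results of BCGD

**Theorem 3.1.** Under Assumption 2.1, the following holds for almost every $Y$. Let $\Omega$ be compact and convex, let $L=\max_\Omega\|\nabla^2f\|$, and run Method 3.1 with $0<\alpha<1/L$ and random initialization. Almost surely, if all iterates lie in $\Omega$, they converge linearly to a regular minimizer.

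*Proof.* Take $Y$ generic. By Proposition 3.1 and Lemma 5.1, the iterates converge to a critical point. Almost surely, its Hessian is positive semidefinite by Proposition 5.1, and its Jacobian has rank $r$ by Proposition 5.2. By Lemma 3.2(iii) it is a regular minimizer. Lemma 5.1 then gives the rate. ∎

**Corollary 3.1.** Consider the least-squares case, and suppose that $J$ is onto at some point. Then the limit in Theorem 3.1 solves $\Phi(x)=Y$.

If $\Phi$ is also proper, then for almost every $Y$ and every bounded set of initial points there is $\alpha_0>0$ with the following property. For $\alpha<\alpha_0$, the method with random initialization in that set almost surely converges linearly to a solution.

*Proof.* At the limit, $J^*(\Phi-Y)=0$ and $J$ is onto. If $\Phi$ is proper, the initial set lies in a compact sublevel set $S$ of $f$. Let $\Omega$ be a closed ball containing the $1$-neighborhood of $S$, and take $\alpha<\min\{1/L,\,1/\max_\Omega g\}$. A step from $S$ stays in $\Omega$, and hence in $S$ by (B2). ∎

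**Remark 3.1.** The example $\Phi(x)=x^3$ from the introduction shows that Theorem 3.1 fails over the reals, for every $Y\ne0$.

Genericity is also needed. For $\Phi(z)=(z,\,z^2/2+z^3)$, $Y=(0,1)$ and $z=a+\mathrm ib$,
$$\tfrac12\|\Phi(z)-Y\|^2=\tfrac12+b^2-a^3+3ab^2+O(|z|^4).$$
The origin is a saddle. A small gradient step maps $(a,b)$ to $\big(a+3\alpha a^2(1+o(1)),\ (1-2\alpha+o(1))b\big)$ on the region $\{-\eta<a<0,\ |b|\le a^2\}$. For small $\eta$, this region is therefore invariant and is attracted to the origin.

## 4 The PBCD method

In this section we are in the least-squares case, and $\Phi$ is affine in each block when the other blocks are fixed.

### 4.1 The PBCD method description

> **Method 4.1 (randomized PBCD).**
> **Input:** $\alpha>0$. **Initialization:** $x_0\in\mathbb C^n$.
> **General step:** draw $s_k$ and let $x_{k+1}$ minimize $f(y)+\frac1{2\alpha}\|y-x_k\|^2$ over $y\in x_k+\operatorname{ran}P_{s_k}$.

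### 4.2 The iterative mappings of PBCD form a block scheme

**Proposition 4.1.** For every $\alpha>0$, Method 4.1 is a block scheme on every compact convex set.

*Proof.* On block $s$, the cost is quadratic with Hessian $G_s=P_sJ^*JP_s$. The step therefore has the required form with
$$R=\Big(\alpha^{-1}I+\sum_sG_s\Big)^{-1/2}.$$
The map $T_s$ has the smooth inverse $y\mapsto y+\alpha P_s\nabla f(y)$, which gives (B1). Comparison with $y=x$ gives (B2). The eigenvalues of $P_sHP_s$ have the form $\lambda/(\alpha^{-1}+\lambda)$ with $\lambda\ge0$, which gives (B3). ∎

### 4.3 Main results of PBCD

**Theorem 4.1.** For almost every $Y$ and every $\alpha>0$, the iterates of Method 4.1 with random initialization almost surely either are unbounded or converge linearly to a regular minimizer. If $J$ is onto at some point, the limit solves $\Phi(x)=Y$. If $\Phi$ is proper, the iterates are bounded.

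*Proof.* Apply the proof of Theorem 3.1, with Proposition 4.1, to the closed balls of integer radius. The last two statements follow as in Corollary 3.1, since $f$ never increases. ∎

**Corollary 4.1.** Let $\Phi$ be a sum of $q$ complex rank-one tensors of any fixed format, with the factor matrices as blocks. Suppose that $q$ is at least the generic rank. For almost every tensor $Y$, Method 4.1 with random initialization almost surely either is unbounded or converges linearly to an exact decomposition of $Y$.

*Proof.* The image of $\Phi$ has positive measure, so $J$ is onto somewhere by Sard's theorem. ∎

## 5 Several technical lemmas

Throughout this section, $Y$ is generic and a block scheme on $\Omega$ is fixed. A *run* is a sequence $x_{j+1}=T_{s_j}(x_j)$ that stays in $\Omega$. We write $g_j=g(x_j)$ and $h_j=h(x_j)$.

Put $m(k)=\lceil\log^2k\rceil$. A schedule is *fair from $k_0$* if, for every $k\ge k_0$, all blocks occur among $s_k,\dots,s_{k+m(k)-1}$. By the Borel–Cantelli lemma, almost every schedule is fair from some $k_0$. We consider only such schedules.

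**Lemma 5.1.** There is $\gamma\in(0,1)$ such that every run satisfies
$$\sum_{j\ge k}g_j\le k^{-\gamma}\quad\text{for all large }k.\tag{5}$$
In particular, it converges to a critical point $x_\infty$, and $\|x_k-x_\infty\|\le Ck^{-\gamma}$ whenever (5) holds at $k$. For almost every schedule, every run that converges to a regular minimizer does so linearly.

The proof is in Section 7.2.

Let $(x_j)$, $(y_j)$ and $(y_j')$ be runs with the same schedule, and put $v_j=R(x_j)^{-1}(y_j-y_j')$. We have $DT_s=I-R^2P_s\nabla^2f+O(g)$ and $R(x_{j+1})=R(x_j)+O(g_j)$. Therefore
$$v_{j+1}=\big(I-P_{s_j}H(x_j)+E_j\big)v_j,\qquad \|E_j\|\le C\big(g_j+\|y_j-x_j\|+\|y_j'-x_j\|\big).\tag{6}$$
Tangent vectors carried along $(x_j)$ and scaled by $R(x_j)^{-1}$ obey the same recursion, with $\|E_j\|\le Cg_j$.

The next lemma describes one *round*, meaning $m$ steps in which every block occurs.

**Lemma 5.2.** Let $H$ be symmetric, with $\|H\|\le C_0$ and $\|P_sHP_s\|\le3/2$ for all $s$. Suppose that its nonzero eigenvalues have modulus at least $\nu\in(0,1]$, and put $Q(v)=\langle Hv,v\rangle$. Let
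$$v_{j+1}=(I-P_{s_j}H+E_j)v_j,\qquad\|E_j\|\le\varepsilon\le\nu m^{-4},\qquad0\le j<m,$$
where every block occurs among $s_0,\dots,s_{m-1}$. For large $m$ the following hold. The constants and the threshold for $m$ depend only on $C_0$ and $p$.

(i) Put $\Psi(v)=Q(v)+\nu m^{-3}\|v\|^2$. If $\Psi(v_0)<0$, then $\Psi(v_m)\le(1+c\nu/m)\Psi(v_0)$.

(ii) Suppose that $H\succeq0$, that $v_0\neq0$, and that $m$ is also large in terms of $\nu$. Put $a_j=Q(v_j)^{1/2}/\|v_j\|$. If $a_0\le m^{-2}$, then no $v_j$ vanishes, and
$$a_m\le(1-c\nu/m)a_0+Cm^2\varepsilon,\qquad a_j\le C(\sqrt m\,a_0+m^2\varepsilon).$$

The proof is in Section 7.3.

For $1\le d\le N$ and $0<\mu\le1/2$, let
$$U=\{x\in\Omega:\ h(x)\le\mu,\ \lambda_{d+1}(x)\ge2\mu\}.$$
The second condition is void if $d=N$. On $U$, let $\Pi(x)$ be the spectral projection of $H(x)$ for $\lambda_1,\dots,\lambda_d$, and define
$$\bar H=H(I-\Pi),\qquad a(x,v)=\|\bar H(x)^{1/2}v\|/\|v\|.$$
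The matrices $\Pi$, $\bar H$ and $\bar H^{1/2}$ are fixed Lipschitz functions of $H$, so they are Lipschitz on $U$. The *slope* $a(x,v)$ is comparable to $\|(I-\Pi(x))v\|/\|v\|$.

**Lemma 5.3.** Fix $d$, $\mu$ and $C_1$. Let $k_0$ be large in terms of these, and let the schedule be fair from $k_0$. For $k_0\le j\le k$, let $x_j\in U$ be a run and let $v_j$ satisfy the recursion in (6). Assume that
$$\varepsilon_j:=h_j+g_j+\|E_j\|\le C_1j^{-\gamma},\qquad v_{k_0}\neq0,\qquad a(x_{k_0},v_{k_0})\le k_0^{-\gamma/2}.$$
Then $v_k\ne0$ and $a(x_k,v_k)\le k^{-\gamma/3}$. If $k\ge2k_0$, then also
$$a(x_k,v_k)\le k^{-2}+(\log k)^{10}\max\{\varepsilon_j:\ k-(\log k)^7\le j<k\}.\tag{7}$$

The proof is in Section 7.4.

By (B1), finitely many steps pull null sets back to null sets. In the next two proofs we may therefore start the runs at a late time $k_0$. We may also fix any parameters that range over a countable set.

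**Proposition 5.1.** For almost every schedule, the initial points of runs that converge to a strict saddle form a null set.

*Proof.* Given such a run, choose the following:

- a rational $\nu\in(0,1]$ that bounds below the moduli of the nonzero eigenvalues of $H(x_\infty)$;
- a large $k_0$ from which the schedule is fair and (5) holds;
- a rational vector $u\neq0$ such that $v=R(x_{k_0})^{-1}u$ satisfies $\langle H(x_\infty)v,v\rangle\le-\nu\|v\|^2/2$.

Fix these choices, and let $W$ be the set of corresponding points $x_{k_0}$. It suffices to show that $W$ is null on each line parallel to $u$.

Take two points of $W$ on such a line whose limits lie in one cube of a grid of mesh $k^{-\gamma}$. For $k_0\le j\le k$, both runs are within $Cj^{-\gamma}$ of the limit $x_\infty$ of the first. By (6), Lemma 5.2(i) applies with $H=H(x_\infty)$ to successive rounds, where the round starting at $j$ has length $m(j)$. The weight $\nu m(j)^{-3}$ is nonincreasing, so changing it between rounds only decreases $\Psi$.

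Thus $|\Psi|$ grows by a factor of at least $\exp(c\nu k/\log^4k)$ before time $k$. Since $\Omega$ is bounded, the initial distance is at most $e^{-\sqrt k}$ for large $k$. There are $O(k^{\gamma N})$ cubes, so the measure on the line is $O(k^{\gamma N}e^{-\sqrt k})$. Let $k\to\infty$. ∎

**Proposition 5.2.** For almost every schedule, the initial points of runs whose limit satisfies $\nabla^2f\succeq0$ and $\operatorname{rank}J<r$ form a null set.

*Proof.* Fix the rank $\rho<r$ of the limit, and put $d=2(n-\rho)$. By Lemma 3.2(iii), $H(x_\infty)$ is positive semidefinite with a $d$-dimensional kernel. Hence $h(x_\infty)=0$.

We can choose a rational $\mu$, a large $k_0$ and a rational $d$-dimensional subspace $V\subset\mathbb R^N$ with the following properties. From time $k_0$ on, the schedule is fair, (5) holds and $x_j\in U$. In addition,
$$a\big(x_{k_0},R(x_{k_0})^{-1}u\big)\le k_0^{-\gamma/2}\qquad(0\ne u\in V).$$
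Fix these choices, and let $W$ be the set of corresponding points $x=x_{k_0}$. Along their runs, $h_j\le Cj^{-\gamma}$. Put
$$F_k=T_{s_{k-1}}\circ\dots\circ T_{s_{k_0}},\qquad\beta=\frac{\gamma}{2N+7},\qquad S_k=\sum_{k_0\le j<k}j^\beta h_j^2.$$
Let $\mathcal J_k(x)$ be the factor by which $DF_k(x)$ multiplies $d$-dimensional volume on $V$.

**Step 1: loss of volume.** We claim that, for almost every schedule and almost every $x\in W$, there is $K<\infty$ such that
$$\mathcal J_k(x)\ge e^{-K-S_k}\quad\text{for all }k\ge k_0.\tag{8}$$

Write $\Pi_j=\Pi(x_j)$, $H_j=H(x_j)$ and $V_j=R(x_j)^{-1}DF_j(x)V$. Let $a_j^*$ be the largest slope on $V_j$, and put $b_j=h_j+a_j^*$. By Lemma 5.3, $a_j^*\le j^{-\gamma/3}$. So $V_j$ is the graph of a linear map $\Gamma_j:\operatorname{ran}\Pi_j\to\ker\Pi_j$ with $\|\Gamma_j\|\le Ca_j^*$.

Let $D_j$ be the volume factor of $\Pi_jR(x_j)^{-1}DF_j(x)$ on $V$, so that $\mathcal J_j\ge cD_j$. The ratio $D_{j+1}/D_j$ is the volume factor of
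$$\Pi_{j+1}(I-P_{s_j}H_j+E_j)(I+\Gamma_j)\quad\text{on }\operatorname{ran}\Pi_j.$$
This map differs by $O(g_j)$ from $I-\Pi_jP_{s_j}H_j(I+\Gamma_j)$, and $\|H_j(I+\Gamma_j)\|\le Cb_j$ on $\operatorname{ran}\Pi_j$. Therefore
$$\log\frac{D_{j+1}}{D_j}\ge-X_j-C(b_j^2+g_j),\qquad X_j=\operatorname{tr}_{\operatorname{ran}\Pi_j}\big(\Pi_jP_{s_j}H_j(I+\Gamma_j)\big).$$

Now fix $x$ and let the schedule be random. Set $X_j=b_j=0$ unless $x_j\in U$, $\dim V_j=d$ and $a_j^*\le j^{-\gamma/3}$. These conditions depend only on the past, and they hold for all $j$ when $x\in W$.

We have $\mathbb EP_{s_j}=I/p$ and $\Pi_jH_j\Gamma_j=0$. So, when the conditions hold, Lemma 3.2(i) gives
$$\mathbb E[X_j\mid\text{past}]=\frac1p\sum_{i\le d}\lambda_i(x_j)\le C(h_j^2+g_j^2).\tag{9}$$
Also $|X_j|\le Cb_j$. By Hoeffding's lemma, for a suitable $C$,
$$\exp\sum_{k_0\le j<k}\big(X_j-\mathbb E[X_j\mid\text{past}]-Cb_j^2\big)$$
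is a nonnegative supermartingale. It is therefore almost surely bounded. By Fubini's theorem, for almost every schedule and almost every $x\in W$ there is $K$ with
$$\log\mathcal J_k\ge-K-C\sum_{j<k}b_j^2.$$

By (7), the last sum is at most a constant plus $C\sum_{j<k}(\log j)^{28}(h_j^2+g_j^2)$. The terms in $g_j$ are summable by (5), and $C(\log j)^{28}\le j^\beta$ for large $j$. This proves (8).

Fix such a schedule, an integer $K$ and an affine subspace $\Lambda$ parallel to $V$. Let $W'$ be the set of points of $W\cap\Lambda$ that satisfy (8). It remains to prove that $W'$ is null in $\Lambda$.

**Step 2: injectivity.** Fix $k$. Sort the points of $W'$ into *classes* according to the cube of mesh $k^{-\gamma}$ that contains their limit. Runs in one class are within $Cj^{-\gamma}$ of each other for $k_0\le j\le k$.

Choose a reference point $x$ in a class, and put $\pi=\Pi(x_k)R(x_k)^{-1}$. Lemma 5.3 applies to the difference of any two runs in the class. Thus $F_k$ is injective on the class, and $\pi$ has a uniformly Lipschitz inverse on the image. By the area formula and (8), every Borel subset $A$ of the class satisfies
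$$|A|\le Ce^K\Big(\sup_Ae^{S_k}\Big)\,|\pi F_k(A)|.\tag{10}$$

**Step 3: the points with $S_\infty<\infty$ form a null set.** The image of a class under $F_k$ has diameter $O(k^{-\gamma})$. By Lemma 3.1(ii), only $O(k^{\gamma(d-1)})$ classes are nonempty. For each $K'$, inequality (10) then gives
$$|W'\cap\{S_\infty\le K'\}|=O\big(k^{\gamma(d-1)}k^{-\gamma d}\big).$$
Let $k\to\infty$.

**Step 4: if $S_\infty=\infty$, the run has long stretches with nearly constant Hessian.** Let $I_l$ be the sum of $h_j^2$ over $j\ge k_0$ with $2^l\le j<2^{l+1}$. Then $\sum_l2^{\beta l}I_l=\infty$, so the sequence $2^{2\beta l}I_l$ is unbounded.

For infinitely many $l$, the number $B=2^{2\beta l}I_l$ is therefore at least $1$ and at least every earlier term of this sequence. Take such an $l$, large, and put $t=2^l$. Summing a geometric series gives $S_{2t}\le CB$.

Put $\kappa=(d+2)\beta$, and cut $[t,2t)$ into consecutive intervals of integers as follows. An interval starting at $i$ ends at the first $j$ with $g_i+\dots+g_j>t^{-\kappa}h_i$, or at $2t-1$ if there is no such $j$.

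On this interval the run stays within $Ct^{-\kappa}h_i$ of $x_i$, so $h_j\le2h_i$. By (5), the starting values $h_i$ of all the intervals add up to at most $Ct^{\kappa-\gamma}$. Since $I_l\le4\sum(\text{length})\,h_i^2$, some interval satisfies
$$(\text{length})\cdot h_i\ \ge\ cI_lt^{\gamma-\kappa}\ \ge\ cBt^{(d+3)\beta}.$$

Let $k$ be its midpoint and $\tau$ one third of its length, both rounded down. Let $\chi$ be the power of $2$ with $\chi\le h_i<2\chi$, and put $\Theta=\tau\chi\,t^{-(d+1)\beta}$. For large $t$,
$$\Theta\ge t^\beta(1+S_k),\tag{11}$$
$$\chi/2\le h_j\le4\chi,\qquad g_j+\|x_j-x_k\|\le Ct^{-\kappa}\chi\qquad(|j-k|\le\tau).\tag{12}$$
In particular, $1/t\le\chi\le Ct^{-\gamma}$ and $t^\beta\le\tau\le t$. For each $t$ there are $O(t^3)$ possible triples $(k,\tau,\chi)$.

**Step 5: few points have such a stretch.** Fix $t$ and a triple, and consider the points of $W'$ that satisfy (11) and (12). Sort them by their class, and also by the cube of mesh $t^{-\kappa}\chi$ that contains $x_k$. This gives at most $t^C$ groups. Let $A$ be one of them, with reference point $x\in A$.

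The scaled difference $v_j$ of two distinct runs from $A$ obeys (6) with $\|E_j\|\le Ct^{-\kappa}\chi$ for $|j-k|\le\tau$. By (7),
$$a(x_k,v_k)^2\le\big(k^{-2}+C\chi\log^{10}k\big)^2=o(\chi).\tag{13}$$
By Lemma 3.2(ii), $\lambda_1(x_k)\le-\chi/(4d)$. Let $u$ be a corresponding unit eigenvector.

Consider the $d+1$ disjoint intervals $(\nu t^{-\beta},\nu)$ with $\nu=\chi t^{-i\beta}/(4d)$ and $0\le i\le d$. One of them contains none of $|\lambda_1(x_k)|,\dots,|\lambda_d(x_k)|$. Fix this $\nu$. Let $H'$ be obtained from $H(x_k)$ by replacing the eigenvalues of modulus at most $\nu t^{-\beta}$ by zero. The nonzero eigenvalues of $H'$ have modulus at least $\nu$, and they include $\lambda_1(x_k)$.

For $k\le j<k+\tau$, recursion (6) holds with $H'$ in place of $H(x_j)$. The new error is at most
$$\nu t^{-\beta}+Ct^{-\kappa}\chi\le\nu m^{-4},\qquad m=m(2t).$$

Suppose that $\Pi(x_k)v_k$ is a multiple of $u$. By (13), the form $\Psi$ of Lemma 5.2 associated with $H'$ satisfies $\Psi(v_k)\le-c\chi\|v_k\|^2$. Over $\lfloor\tau/m\rfloor$ rounds, Lemma 5.2(i) multiplies $|\Psi|$ by at least
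$$\exp(c\nu\tau/m^2)\ge e^\Theta.$$
Since $\Omega$ is bounded, it follows that $\|v_k\|\le C\sqrt t\,e^{-\Theta/2}$.

Thus the bounded set $\pi F_k(A)$ meets every line parallel to $u$ in a set of diameter at most $C\sqrt t\,e^{-\Theta/2}$. Fubini's theorem, (10) and (11) give, for large $t$,
$$|A|\le Ce^K\sqrt t\,\exp\big(\Theta t^{-\beta}-\Theta/2\big)\le\exp(-t^\beta/4).$$

Summing over all groups and triples gives at most $t^C\exp(-t^\beta/4)$, which is summable over $t=2^l$. By Step 4, every point with $S_\infty=\infty$ lies in one of these groups for infinitely many $t$. The Borel–Cantelli lemma shows that these points form a null set. Together with Step 3, this gives $|W'|=0$. ∎

## 6 Conclusion

For holomorphic models and generic data, randomized block coordinate descent converges only to minimizers, with no strict saddle assumption. Almost surely its limit is not even a singular point of the parametrization. When the Jacobian is generically onto, the limit fits the data exactly.

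Two questions remain open. The first is whether the cyclic order behaves in the same way. In Propositions 5.1 and 5.2, randomness is used only for fairness and for the volume estimate based on (9), and we have no cyclic substitute for (9). The second is whether, for polynomial models with generic data, almost every run stays bounded. A positive answer would remove the first alternative in Corollary 4.1.

## 7 Appendix

### 7.1 Proof of Lemma 3.1

It suffices to let $x$ and $Y$ range over closed boxes $\mathcal K$ and $\mathcal Y$, since countably many boxes exhaust the spaces. On these boxes, all the maps below are definable in the o-minimal structure $\mathbb R_{\rm an}$. We use the following standard facts (van den Dries, 1998; van den Dries and Miller, 1996).

- Definable families of nonempty sets admit definable selections.
- Definable functions are $C^1$ off a null set, and definable sets have null boundary.
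- In a definable family of one-variable functions, each function is monotone on a uniformly bounded number of pieces.
- If a definable map has fibers of dimension $e$ over a set of dimension $e'$, the preimage of that set has dimension $e+e'$.

We also use that a bounded definable set of dimension $e$ meets $O(\delta^{-e})$ cubes of mesh $\delta$ (Yomdin and Comte, 2004, Chapter 5).

(i) For $\varepsilon,\delta\in(0,1]$, let $A(\varepsilon,\delta)$ be the set of $Y\in\mathcal Y$ for which some $x\in\mathcal K$ and some unit vector $v$ satisfy
$$\|\nabla f(x)\|\le\delta,\qquad\|\nabla^2f(x)v\|+\delta\le\varepsilon\|J(x)v\|.\tag{14}$$
Select such an $x$ definably in $(Y,\varepsilon,\delta)$. Put $w(Y)=(x,\nabla f(x)/\delta)$ on $A(\varepsilon,\delta)$, and $w=0$ elsewhere.

The function $w$ is bounded uniformly in $\varepsilon$ and $\delta$. Its components have a uniformly bounded number of monotone pieces on each coordinate line. Hence $\int_{\mathcal Y}\|Dw\|\le C$, with $C$ independent of $\varepsilon$ and $\delta$.

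By (1), $\nabla f(x)=J(x)^*(\nabla\ell(\Phi(x))-Y)$. Write $w=(w_1,w_2)$. Differentiating in $Y$ at almost every point of $A(\varepsilon,\delta)$ gives
$$\delta\,Dw_2=\nabla^2f(x)\,Dw_1-J(x)^*.$$
Apply the transpose of this identity to $v$. By (14),
$$\|Jv\|\le\|Dw\|\big(\|\nabla^2f\,v\|+\delta\big)\le\varepsilon\|Dw\|\,\|Jv\|.$$
Since $Jv\ne0$, we obtain $\|Dw\|\ge1/\varepsilon$. Therefore $|A(\varepsilon,\delta)|\le C\varepsilon$.

Now suppose that (3) fails at $Y$ for every constant, and fix $\varepsilon$. For each large $K$ there are $x$ and a unit vector $v$ with
$$\|Jv\|>K\big(\|\nabla^2f\,v\|+\|\nabla f\|\big).$$
Then (14) holds with $\delta=\|Jv\|/K$. So $Y\in A(\varepsilon,\delta)$ for arbitrarily small $\delta$.

The set of these $\delta$ is definable, so it is a finite union of points and intervals. It therefore contains all small $\delta$. By Fatou's lemma, the set of such $Y$ has measure at most $C\varepsilon$. Let $\varepsilon\to0$.

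(ii) The points with $\operatorname{rank}J=\rho<r$ lie in the zero set of a nonzero holomorphic minor. They form a set of dimension at most $2n-1$. For each such $x$, the data that make $x$ critical form an affine space of dimension $2M-2\rho$.

The set of these pairs $(x,Y)$ thus has dimension at most $2M+d-1$. Its fibers over $Y$ have dimension at most $d-1$, except over a set of dimension less than $2M$. The covering bound completes the proof. ∎

### 7.2 Proof of Lemma 5.1

Put $\varphi_k=f(x_k)-\lim_jf(x_j)\ge0$. Suppose that all blocks occur among $s_k,\dots,s_{k+m-1}$. For $k\le j<k+m$,
$$\|P_{s_j}\nabla f(x_k)\|\le C\big(\|x_{j+1}-x_j\|+\|x_j-x_k\|\big).$$
The Cauchy–Schwarz inequality and (B2) then give
$$g_k^2\le Cm(\varphi_k-\varphi_{k+m}).\tag{15}$$

An analytic function has finitely many critical values on a compact set. By the Łojasiewicz gradient inequality and compactness, there is therefore $\theta\in(\frac12,1)$, depending only on $f$ and $\Omega$, such that $\varphi_k^\theta\le Cg_k$ for large $k$.

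By (15), while $\varphi$ is positive, each round of length $m$ increases $\varphi^{1-2\theta}$ by at least $c/m$. The interval $[k/2,k]$ contains at least $ck/m(k)$ rounds of length $m(k)$. Hence
$$\varphi_k\le C\big(k/m(k)^2\big)^{-1/(2\theta-1)}.$$
Thus $\varphi_k\le k^{-1-4\gamma}$ for large $k$, for some $\gamma\in(0,1)$ depending only on $\theta$.

Sum (15) over $[k,2k)$ with $m=m(2k)$, and apply Cauchy–Schwarz again. This gives
$$\sum_{k\le j<2k}g_j\le Cm\sqrt{k\varphi_k}\le Cm\,k^{-2\gamma}.$$
A dyadic sum proves (5). Convergence follows from $\|x_{j+1}-x_j\|\le Cg_j$.

For the rate, cut the schedule into consecutive shortest intervals that contain every block. Their lengths $m_i$ are independent and identically distributed, with finite mean. Near a regular minimizer, (2) and (15) show that the $i$-th interval multiplies $\varphi$ by at most $1-c/m_i$.

The strong law of large numbers, applied to $m_i$ and $1/m_i$, gives $\varphi_k\le e^{-ck}$ for large $k$. Finally, (B2) gives $\|x_{k+1}-x_k\|^2\le C\varphi_k$. ∎

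### 7.3 Proof of Lemma 5.2

Put
$$\Delta_j=P_{s_j}Hv_j,\qquad\sigma^2=\sum_{j<m}\|\Delta_j\|^2,\qquad\omega=\sqrt m\,\sigma+m\varepsilon\|v_0\|.$$
Since $m\varepsilon\le1/2$, summing the increments gives $\|v_j-v_0\|\le2\omega$ for all $j\le m$. Every block occurs, and $\|P_{s_j}Hv_0\|\le\|\Delta_j\|+C\omega$. Hence $\|Hv_j\|\le C\omega$ for all $j$. In particular,
$$\omega^2\ge c\|Hv_0\|^2\ge c\nu|Q(v_0)|.\tag{16}$$

The bound on $P_sHP_s$ gives $Q(v_j-\Delta_j)\le Q(v_j)-\frac12\|\Delta_j\|^2$. Adding $E_jv_j$ changes $Q$ by at most $C\varepsilon(\|v_0\|+\omega)\omega$. Sum over $j$, and use
$$\sigma^2\ge\frac{\omega^2}{2m}-m\varepsilon^2\|v_0\|^2,\qquad\varepsilon\le m^{-4}.$$
For large $m$, Young's inequality yields
$$Q(v_m)\le Q(v_0)-\frac{\omega^2}{8m}+Cm^3\varepsilon^2\|v_0\|^2.\tag{17}$$

(i) With $\eta=\nu m^{-3}$,
$$\eta\big(\|v_m\|^2-\|v_0\|^2\big)\le4\eta\big(\|v_0\|\omega+\omega^2\big)\le\frac{\omega^2}{16m}+Cm\eta^2\|v_0\|^2.$$
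Together with (16) and (17), this gives
$$\Psi(v_m)\le\Psi(v_0)-\frac{c\nu}m|Q(v_0)|+C\nu^2m^{-5}\|v_0\|^2.$$
If $\Psi(v_0)<0$, then $|Q(v_0)|\ge\eta\|v_0\|^2$, so the last term is absorbed by the second for large $m$. The claim follows because $|Q(v_0)|\ge|\Psi(v_0)|$.

(ii) Since $Q(v_m)\ge0$, inequality (17) gives
$$\omega\le C\big(\sqrt m\,a_0+m^2\varepsilon\big)\|v_0\|\le Cm^{-3/2}\|v_0\|.$$
Hence $\|v_j\|\ge(1-Cm^{-3/2})\|v_0\|$. The bound on $a_m$ follows from (16) and (17) by taking square roots and dividing by $\|v_m\|$. The bound on $a_j$ follows from $Q(v_j)^{1/2}\le Q(v_0)^{1/2}+C\omega$. ∎

### 7.4 Proof of Lemma 5.3

Write $a_j=a(x_j,v_j)$. Split $[k_0,k]$ into rounds, where the round starting at $i$ has length $m=m(i)$. Let $\bar\varepsilon$ be the largest $\varepsilon_j$ with $j<k$ in that round.

Apply Lemma 5.2(ii) with $H=\bar H(x_i)$ and $\nu=\mu$. The required block bound follows from (B3) and $h\le1/2$. If the last round is incomplete, complete it with the same matrix and zero errors.

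The run moves by at most $Cm\bar\varepsilon$ during the round, so we may take $\varepsilon=Cm\bar\varepsilon$. Changing the base point of the slope from $x_i$ to $x_j$ costs at most $Cm\bar\varepsilon$. As long as $a_i\le m^{-2}$, we obt\text{}ain
$$a_{i+m}\le(1-c/m)a_i+Cm^3\bar\varepsilon,\qquad a_j\le C\big(\sqrt m\,a_i+m^3\bar\varepsilon\big)\quad(i\le j\le i+m),$$
and no $v_j$ in the round vanishes.

For large $k_0$, the first inequality carries the bound $a_i\le i^{-\gamma/2}$ from each round to the next. The second then gives $a_k\le k^{-\gamma/3}$.

To prove (7), iterate the first inequality over the complete rounds in $[k-\log^7k,\,k]$. There are at least $c\log^5k$ of them, each of length at most $2\log^2k$. The initial slope is multiplied by at most $\exp(-c\log^3k)$. The remaining terms add up to at most $C(\log k)^8$ times the maximum in (7). One application of the second inequality gives (7). ∎
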